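\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\bar}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Curvature of the Hodge metric]{On the Optimal Curvature Bounds for the Hodge Metric of Calabi-Yau Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a simply connected polarized Calabi-Yau threefold and let $\mathcal M$ be its universal deformation space. Tian~\cite{T1} showed that $\mathcal M$ is a complex manifold of dimension $n=\dim H^1(X,T_X)$. We assume $n\geq 1$. The Ricci flat metrics of the fibers induce the Weil-Petersson metric $\omega_{WP}$ on $\mathcal M$, and the Hodge metric is
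\[
\omega_H=(n+3)\omega_{WP}+\Ric(\omega_{WP}).
\]
The main theorem of Lu~\cite{Lu1} says that $\omega_H$ is a K\"ahler metric of nonpositive bisectional curvature, that its Ricci and holomorphic sectional curvatures are at most $-((\sqrt n+1)^2+1)^{-1}$, and that its sectional curvature is bounded provided its Ricci curvature is. In this paper we find the optimal upper bounds for the Ricci and scalar curvatures for every $n$. We also show that Lu's proviso can fail.

Let $r_n$ be the smaller of $8$ and the least integer $r\geq 0$ with $r(r+1)/2\geq n-1$:
\[
\begin{array}{c|ccccccccc}
n&1&2&3\text{--}4&5\text{--}7&8\text{--}11&12\text{--}16&17\text{--}22&23\text{--}29&\geq 30\\ \hline
r_n&0&1&2&3&4&5&6&7&8
\end{array}
\]

\begin{theorem}\label{main}
On $\mathcal M$, and more generally on any $n$-dimensional normal horizontal slice, the following hold.
\begin{enumerate}
\item The Ricci curvature satisfies
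\[
\Ric(\omega_H)\leq-\frac{2}{n+9-r_n}\,\omega_H .
\]
In particular $\Ric(\omega_H)\leq-\frac{2}{n+1}\omega_H$ if $n\geq 30$.
\item The scalar curvature of $\omega_H$ is at most $-\dfrac{2n^2}{n+9}$.
\end{enumerate}
For every $n\geq1$, both constants are optimal among normal horizontal slices.
\end{theorem}

Slices and normalizations are explained in Section 2. The second theorem concerns lower bounds. Its terminology is recalled in Section 6.

\begin{theorem}\label{unb}
Suppose that $X$ degenerates to a nodal threefold $X_0$ in a projective conifold transition. Suppose that the vanishing classes span a space of dimension $\mu$, and that more than $\mu$ of them are pairwise linearly independent. Then there are a constant $c>0$ and a path of smooth deformations $X_t\to X_0$, $t\to0^+$, along which the scalar curvature of $\omega_H$, its least Ricci curvature and its least holomorphic sectional curvature are all at most $-c(\log t)^2$.

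This applies to the quintic threefold. On the moduli space of smooth quintics, the Riemannian sectional curvature of $\omega_H$ is unbounded both from above and from below.
\end{theorem}

\begin{rem}
Optimality in Theorem~\ref{main} has the same meaning as in \cite{Lu1,Li}: it refers to variations of Hodge structure. We do not claim that the extremal slices come from families of Calabi-Yau threefolds.
\end{rem}

The closest earlier result is due to Q.~Li~\cite{Li}. Using the moment map of Ness~\cite{Ne}, she proved that the holomorphic sectional curvature of $\omega_H$ is at most $-2/(n+9)$ and that this is sharp. Her theorem gives $\Ric(\omega_H)\leq-\frac2{n+9}\omega_H$ and, by averaging over directions, the bound $-n(n+1)/(n+9)$ for the scalar curvature. Theorem~\ref{main} improves both for every $n\geq2$. The boundedness of the curvature of $\omega_H$ was studied in \cite{Lu2}, with a view to compactifying the moduli space. The question is raised again by Lu and Douglas~\cite[\S6]{LD}, who prove that the curvature is integrable. Theorem~\ref{unb} answers it in the negative.

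Let us indicate where $r_n$ comes from. Both Lu's Ricci bound and the one implied by Li's theorem keep a single term of the Ricci curvature and discard $n-1$ bisectional terms. We estimate all the terms together. There are two competing ways to make the discarded terms small. The cubic form contracted with the given direction may have an $r$-dimensional kernel, whose symmetric square has room for the other $n-1$ directions. Or the cubic form may be the product of a linear and a quadratic form. The first configuration is extremal for $n\leq29$ and the second for $n\geq30$. The eigenvalue inequality of Section 3 shows that no other configuration does better. The scalar curvature bound is much easier, and is a moment map argument in the spirit of \cite{Li}.

In the last section we prove Theorem~\ref{unb}. It rests on the description of the periods near a conifold transition by Lee, Lin and Wang~\cite{LLW}.

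\section{The Horizontal Slices and the Hodge Metric}

We follow the conventions of \cite{Lu1}. Let $H$ be the complexification of a real vector space of dimension $2n+2$ with a nondegenerate real skew form $Q$. The classifying space $D$ parametrizes the Hodge structures of weight three on $H$ with Hodge numbers $(1,n,n,1)$ that are polarized by $Q$. Thus the Hodge filtration satisfies $Q(F^3,F^1)=Q(F^2,F^2)=0$, and $(\sqrt{-1})^{p-q}Q(\psi,\bar\psi)>0$ for $0\neq\psi\in H^{p,q}$.

A horizontal slice is a complex submanifold $U\subset D$ along which $dF^p\subset F^{p-1}$. All our slices have dimension $n$. For a local holomorphic generator $\Omega$ of $F^3$, put
\[
e^{-K}=(\sqrt{-1})^3Q(\Omega,\bar\Omega),\qquad g_{i\bar j}=\pa_i\pa_{\bar j}K,\qquad F_{ijk}=Q(\Omega,\pa_i\pa_j\pa_k\Omega).
\]

\begin{definition}
The slice $U$ is normal if $(g_{i\bar j})$ is positive definite. Then $g$ is its Weil-Petersson metric and $F=(F_{ijk})$ is its cubic form.
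\end{definition}

By \cite{T1}, the period map identifies $\mathcal M$ locally with a normal horizontal slice. The covariant derivative of $F$ is
\begin{equation}\label{cov}
F_{ijk,l}=\pa_lF_{ijk}+2K_lF_{ijk}-\Gamma^m_{li}F_{mjk}-\Gamma^m_{lj}F_{imk}-\Gamma^m_{lk}F_{ijm},
\end{equation}
where $\Gamma$ denotes the Christoffel symbols of $g$.

For $\xi\in T_pU$ let $F_\xi$ be the symmetric tensor $(\xi^iF_{ijk})$. Give $E=T_pU\oplus \mathrm{Sym}^2T_p^*U$ the norm
\[
\|(\eta,B)\|^2=2|\eta|_g^2+e^{2K}|B|^2_g ,
\]
and put $\theta(\xi)=(\xi,F_\xi)\in E$. By \cite[\S3]{Lu1}, the Hodge metric is $h(\xi,\bar\xi)=\|\theta(\xi)\|^2$. Let $\sigma(\xi,\zeta)$ be the component of $(0,(\xi^i\zeta^lF_{ijk,l}))\in E$ orthogonal to $\theta(T_pU)$.

The curvature tensor of $h$ is
\[
\tilde R_{i\bar jk\bar l}=\pa_k\pa_{\bar l}h_{i\bar j}-h^{a\bar b}\pa_kh_{i\bar b}\,\pa_{\bar l}h_{a\bar j}.
\]
With this sign, the holomorphic sectional curvature of an $h$-unit vector $\xi$ is $-\tilde R(\xi,\bar\xi,\xi,\bar\xi)$, the Ricci tensor is $-h^{k\bar l}\tilde R_{i\bar jk\bar l}$, and the scalar curvature is $-h^{i\bar j}h^{k\bar l}\tilde R_{i\bar jk\bar l}$.

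Call a choice of frame and of $\Omega$ \emph{adapted} at $p$ if $g_{i\bar j}(p)=\delta_{ij}$ and $K(p)=0$. We use the following formula, which Lu derived from that of Strominger~\cite{S}; see \cite[Propositions 4.1 and 5.1]{Lu1} or \cite[Theorem 3.1]{Lu2}.

\begin{prop}[Lu]\label{curv}
We have
\[
\tilde R(\xi,\bar\eta,\zeta,\bar\upsilon)=A(\xi,\bar\eta,\zeta,\bar\upsilon)+\langle\sigma(\xi,\zeta),\sigma(\eta,\upsilon)\rangle,
\]
where in an adapted frame
\[
A_{i\bar jk\bar l}=2\delta_{ij}\delta_{kl}+2\delta_{il}\delta_{kj}-4\sum_aF_{ika}\bar{F_{jla}}+2\sum_{a,b,c,d}F_{kab}\bar{F_{lbc}}F_{icd}\bar{F_{jda}}.
\]
\end{prop}

In an adapted frame we regard tangent vectors as columns and $F_\xi$ as a symmetric matrix. Matrices carry the inner product $\langle B,B'\rangle=\tr(BB'^*)$. Put
\[
T_\xi=\bar{F_\xi}F_\xi-\xi\xi^*.
\]

\begin{lemma}
In an adapted frame,
\begin{align}
h(\xi,\bar\xi)&=3|\xi|^2+\tr T_\xi,\label{h}\\
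\tfrac12A(\xi,\bar\xi,\eta,\bar\eta)&=|\xi^*\eta|^2+\|\bar{F_\xi}F_\eta-\eta\xi^*\|^2\label{A1}\\
&=|\xi|^2|\eta|^2+\tr(T_\xi T_\eta).\label{A2}
\end{align}
\end{lemma}

\noindent{\bf Proof:} The first identity restates $h(\xi,\bar\xi)=2|\xi|^2+\|F_\xi\|^2$. Since $F_\xi\eta=F_\eta\xi$, each of the three expressions in \eqref{A1} and \eqref{A2} expands to
\[
|\xi|^2|\eta|^2+|\xi^*\eta|^2-2|F_\xi\eta|^2+\|\bar{F_\xi}F_\eta\|^2.
\]
\qed

\section{An Eigenvalue Inequality}

This section is linear algebra. Let $n\geq2$, let $M$ be a complex symmetric $n\times n$ matrix, and let $0\neq\xi\in\C^n$. Put
\[
\eps=|\xi|^2,\qquad G=\bar MM,\qquad T=G-\xi\xi^*,\qquad P=(3-\eps)^2+\|I-T\|^2 .
\]
Let $E$ be the space of pairs $(\eta,B)$, with $\eta\in\C^n$ and $B$ symmetric, normed by $2|\eta|^2+\|B\|^2$. Consider on $E$ the nonnegative Hermitian form
\[
\Phi(\eta,B)=|\xi^*\eta|^2+\|\bar MB-\eta\xi^*\|^2 .
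\]
Let $\lambda_1\leq\lambda_2\leq\cdots$ be its eigenvalues, and put $\Sigma=\lambda_1+\dots+\lambda_{n-1}$.

\begin{prop}\label{key}
Let $r$ be an integer with $1\leq r\leq8$ and $\binom r2<n-1$. Then
\[
P+\frac{200}{21}\,\Sigma\geq r .
\]
\end{prop}

What matters later is that $200/21<10$. Let $\tau_1\leq\dots\leq\tau_n$ be the eigenvalues of $T$, and set
\[
y_0=3-\eps,\qquad y_j=1-\tau_j\quad(1\leq j\leq n).
\]
Then $P=\sum_{j=0}^ny_j^2$ and $y_1\geq\dots\geq y_n$. As $G\geq0$, the matrix $T$ has at most one negative eigenvalue. Hence
\begin{equation}\label{y1}
y_j\leq1\qquad(j\geq2).
\end{equation}
Write $y^\pm=\max(\pm y,0)$, and put
\[
q^2=\sum_{j\geq2}(y_j^-)^2,\qquad S=y_0^2+y_1^2+q^2,
\]
with $q\geq0$. Then $P=S+\sum_{j\geq2}(y_j^+)^2$, so there is nothing to prove if $S\geq r$. The next two lemmas cover the remaining cases.

\begin{lemma}\label{small}
If $S\leq2$, then $P+8\Sigma\geq r$.
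\end{lemma}

\noindent{\bf Proof:} We have $\langle\bar MB,\eta\xi^*\rangle=(M\eta)^*B\xi$ and $\|\bar MB\|^2=\tr(BGB^*)$. From $2|(M\eta)^*B\xi|\leq|M\eta|^2+|B\xi|^2$ we obtain
\[
\Phi(\eta,B)\geq\eta^*(\eps I-T)\eta+\tr(BTB^*).
\]
The form on the right has eigenvalues $(\eps-\tau_j)/2$ and $(\tau_i+\tau_j)/2$ for $i\leq j$. We index them by the edges of a graph with vertices $0,1,\dots,n$, writing them as $\nu_e/2$ with
\[
\nu_{\{0,j\}}=2-y_0+y_j,\qquad \nu_{\{i,j\}}=2-y_i-y_j\qquad(1\leq i\leq j\leq n).
\]
Loops are allowed at nonzero vertices. Let $\mathcal S$ be a set of $n-1$ edges with the smallest values of $\nu_e$, and let $V=\sum_{e\in\mathcal S}\nu_e^+$. The min-max principle and $\Phi\geq0$ give $2\Sigma\geq V$. So it suffices to prove $P+4V\geq r$.

Since $y_0^2+y_1^2\leq2$, we have $y_0+y_i\leq y_0+y_1\leq2$ for $i\geq1$. Suppose $\mathcal S$ contains both $\{0,j\}$ and an edge $\{i,j\}$ with $i\geq1$. Then $V\geq4-y_0-y_i\geq2$, and we are done because $r\leq8$. Assume from now on that this does not occur. Then replacing each $\{0,j\}$ by $\{j,j\}$ is injective on $\mathcal S$. Consequently:

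\smallskip
\noindent$(*)$ At most $\binom{m+1}2$ edges of $\mathcal S$ have all their nonzero endpoints in a given set of $m$ vertices.
\smallskip

Call an edge of $\mathcal S$ \emph{ordinary} if $y\leq1$ at both its endpoints. Let $m$ be the number of nonzero vertices lying on an ordinary edge. If $j\geq1$ lies on the ordinary edge $e$, then $|y_j|\geq1-\nu_e^+$, and so
\begin{equation}\label{ord}
y_j^2\geq1-2\nu_e^+ .
\end{equation}
An edge has at most two endpoints, so $P+4V\geq m$. If all $y_i\leq1$, then $(*)$ gives $\binom{m+1}2\geq n-1>\binom r2$. Hence $m\geq r$, as required.

Otherwise, by \eqref{y1} and $y_0^2+y_1^2\leq2$, exactly one vertex $s$ has $y_s>1$. Moreover $s\in\{0,1\}$ and $y_s=1+\delta$ with $0<\delta\leq\sqrt2-1$. Let $k$ be the number of vertices $j\notin\{0,s\}$ that lie on an edge of $\mathcal S$ but on no ordinary edge. Such a vertex lies on just one edge of $\mathcal S$, namely $e=\{s,j\}$. It satisfies $|y_j|\geq1-\delta-\nu_e^+$, so $y_j^2\geq(1-\delta)^2-2\nu_e^+$. Together with \eqref{ord}, this gives
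\[
P+4V\geq m+(1+\delta)^2+k(1-\delta)^2 .
\]
Put $d=r-m$. We must show that $(1+\delta)^2+k(1-\delta)^2\geq d$, which is clear if $d\leq1$. Let $d\geq2$. Apart from the $k$ edges just considered, every edge of $\mathcal S$ has its nonzero endpoints among $s$ and the $m$ vertices above. By $(*)$,
\[
k\geq\binom{m+d}2+1-\binom{m+2}2=\binom d2+m(d-2)\geq\binom d2 .
\]
For $d=2$ we use $(1+\delta)^2+(1-\delta)^2\geq2$. For $d\geq3$, the function $(1+\delta)^2+\binom d2(1-\delta)^2$ decreases on $[0,\frac12]$. It is therefore at least
\[
2+\binom d2(2-\sqrt2)^2\geq2+\frac13\binom d2=d+\frac{(d-3)(d-4)}6\geq d .
\]
\qed

\begin{lemma}\label{large}
If $2<S<r$, then $P+\frac{200}{21}\Sigma\geq r$.
\end{lemma}

\noindent{\bf Proof:} Here $r\geq3$, and so $n\geq5$. Let $0\leq\mu_1\leq\dots\leq\mu_n$ be the eigenvalues of $G$. Define
\[
x=\tau_1+\eps=4-y_0-y_1,\qquad\beta=2+\eps+\sqrt2\,q,\qquad\gamma=x/\beta .
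\]
Since $S<8$, we have $x>0$. Since $G=T+\xi\xi^*$, we have $\mu_j\geq\tau_j$ and
\[
\mu_n+\mu_{n-1}\leq\tau_n+\tau_{n-1}+\eps\leq\beta .
\]
The vector $u=\bar{M\xi}$ satisfies
\[
|u|^2=\xi^*G\xi=\xi^*T\xi+\eps^2\geq\eps x .
\]
In particular $u\neq0$ and $x\leq\mu_n$, so $0<\gamma\leq1$.

\smallskip
\emph{Step 1. If $u^*\eta=0$, then}
\begin{equation}\label{angle}
\Phi(\eta,B)\geq\frac\gamma2\left(\eps|\eta|^2+\tr(BGB^*)\right).
\end{equation}
We may assume $\eta\neq0$. Let $\Xi=\eta u^t-u\eta^t$ and $W=\Xi M$. The matrix $\bar MB\bar M$ is symmetric and $\Xi$ is skew, so
\[
\langle\bar MB,W\rangle=\langle\bar MB\bar M,\Xi\rangle=0 .
\]
On the other hand, $\langle\eta\xi^*,W\rangle=\langle\eta u^t,\Xi\rangle=|\eta|^2|u|^2$. The matrix $\Xi^*\Xi$ is $|\eta|^2|u|^2$ times an orthogonal projection of rank two. Hence
\[
\|W\|^2=\tr(\bar G\,\Xi^*\Xi)\leq\beta|\eta|^2|u|^2 .
\]
So the component of $\eta\xi^*$ along $W$ has squared length at least $|\eta|^2|u|^2/\beta\geq\gamma\|\eta\xi^*\|^2$. As $\bar MB$ is orthogonal to $W$, it follows that
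\[
2|\langle\bar MB,\eta\xi^*\rangle|\leq\sqrt{1-\gamma}\,\left(\|\bar MB\|^2+\eps|\eta|^2\right).
\]
Now \eqref{angle} follows from $1-\sqrt{1-\gamma}\geq\gamma/2$.

\smallskip
\emph{Step 2. With $\eps'=\min(\eps,1)$, we have}
\begin{equation}\label{sum}
\Sigma\geq\frac{\gamma\eps'}2\sum_{j=2}^{r-1}(1-y_j^+).
\end{equation}
The form $\eps|\eta|^2+\tr(BGB^*)$ has eigenvalues $\eps/2$ and $(\mu_a+\mu_b)/2$ for $a\leq b$. Only $\binom j2$ pairs have $b<j$. So if $i>\binom j2$, its $i$-th smallest eigenvalue is at least $\frac12\min(\eps,\mu_j)$. Since \eqref{angle} holds on a hyperplane of $E$, the min-max principle gives
\[
\lambda_{i+1}\geq\frac\gamma4\min(\eps,\mu_j)\geq\frac{\gamma\eps'}4(1-y_j^+)\qquad\text{for }\binom j2<i\leq\binom{j+1}2 .
\]
For each $j$ with $2\leq j\leq r-1$ there are $j\geq2$ such indices $i$. All of them satisfy $i+1\leq\binom r2+1\leq n-1$. Summing proves \eqref{sum}.

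\smallskip
\emph{Step 3. We have}
\begin{equation}\label{num}
\gamma\eps'\geq\frac7{100}(8-S).
\end{equation}
Put $\alpha=(8-S)/x>0$. The claim is that $\alpha\beta\leq\frac{100}7\eps'$. Let $v=\sqrt{2(1-\eps)^2+q^2}$. From $y_0=3-\eps$ and $y_1=1+\eps-x$ we get $S=8-2(1+\eps)x+x^2+v^2$. Therefore
\[
\alpha=2(1+\eps)-x-\frac{v^2}x\leq2(1+\eps)-2v .
\]
If $\eps\leq1$, then $v\geq1-\eps+q/\sqrt2$. So $\alpha\leq4\eps-\sqrt2\,q\leq\eps(4-\sqrt2\,q)$, and
\[
\alpha\beta\leq\eps(4-\sqrt2\,q)(3+\sqrt2\,q)\leq\frac{49}4\eps\leq\frac{100}{7}\eps .
\]
If $\eps\geq1$, the Cauchy-Schwarz inequality gives
\[
7\alpha+4\beta\leq40+18(\eps-1)+4\sqrt2\,q-14v\leq40+(\sqrt{194}-14)v\leq40 .
\]
Hence $28\alpha\beta\leq400$. This proves \eqref{num}.

\smallskip
Finally, let $c=(8-S)/6$, so that $0<c<1$. By \eqref{sum} and \eqref{num},
\[
P+\frac{200}{21}\Sigma\geq S+\sum_{j=2}^{r-1}\left((y_j^+)^2+2c(1-y_j^+)\right).
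\]
Each summand is at least $2c-c^2\geq c$. So the right side is at least
\[
S+(r-2)c=r+\frac{(S-2)(8-r)}6\geq r .
\]
This proves the lemma, and with it Proposition~\ref{key}. \qed

\section{The Curvature Estimates}

We work at a point of a normal horizontal slice, in an adapted frame. Put $r=r_n$ and $N=n+9-r$. By the definition of $r_n$, we have $N\geq10$, and $\binom r2<n-1$ if $n\geq2$.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}(1):} Scale a given nonzero tangent vector $\xi$ so that $h(\xi,\bar\xi)=N$. We must show that $-\Ric(\xi,\bar\xi)\geq2$. Use the notation of Section 3 with $M=F_\xi$, so that $T=T_\xi$. By \eqref{h}, $3\eps+\tr T=N$. By \eqref{A2},
\[
\tfrac12A(\xi,\bar\xi,\xi,\bar\xi)=\eps^2+\tr T^2=P+2N-n-9=P+N-r .
\]
Let $\eta_1,\dots,\eta_{n-1}$ be an $h$-orthonormal basis of the $h$-orthogonal complement of $\xi$, and let $\Sigma'=\sum_a\Phi(\theta(\eta_a))$. By Proposition~\ref{curv} and \eqref{A1},
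\begin{equation}\label{ric}
\begin{split}
-\Ric(\xi,\bar\xi)&\geq\frac1NA(\xi,\bar\xi,\xi,\bar\xi)+\sum_aA(\xi,\bar\xi,\eta_a,\bar{\eta_a})\\
&=2+\frac2N\left(P+N\Sigma'-r\right).
\end{split}
\end{equation}
If $n=1$, then $r=0$ and we are done. Let $n\geq2$. The vectors $\theta(\eta_a)$ are orthonormal in $E$, so $\Sigma'\geq\Sigma$ by Ky Fan's minimum principle. Since $N>200/21$, Proposition~\ref{key} shows that $P+N\Sigma'\geq r$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{main}(2):} Let $\eta_1,\dots,\eta_n$ be an $h$-orthonormal basis. Put $e=\sum_a|\eta_a|^2$ and $Z=\sum_aT_{\eta_a}$. By \eqref{h}, $3e+\tr Z=n$. The Cauchy-Schwarz inequality gives $n^2\leq(n+9)(e^2+\tr Z^2)$. By Proposition~\ref{curv} and \eqref{A2},
\[
\sum_{a,b}\tilde R(\eta_a,\bar{\eta_a},\eta_b,\bar{\eta_b})\geq2(e^2+\tr Z^2)\geq\frac{2n^2}{n+9}.
\]
\qed

\medskip
The same argument identifies the cubic form when the Ricci bound is attained.

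\begin{prop}\label{equal}
Let $n\geq2$, and suppose that equality holds in Theorem~\ref{main}(1) in the direction $\xi\neq0$. Then $n\geq30$. Moreover, in a suitable adapted frame, $\xi$ is a multiple of the first basis vector and
\[
F(z,z,z)=3z_1(z_2^2+\dots+z_n^2).
\]
\end{prop}

\noindent{\bf Proof:} Normalize $\xi$ as above. By \eqref{ric} and Proposition~\ref{key},
\[
P+N\Sigma'\leq r\leq P+\tfrac{200}{21}\Sigma'.
\]
Hence $\Sigma'=0$ and $P=r$. So the $h$-orthogonal complement of $\xi$ equals its $g$-orthogonal complement $\xi^\perp$, and
\begin{equation}\label{eq}
\bar MF_\eta=\eta\xi^*\qquad(\eta\in\xi^\perp).
\end{equation}
Applying \eqref{eq} to $\xi$ gives $G\eta=\eps\eta$. Thus $T=\eps I$ on $\xi^\perp$. Multiplying \eqref{eq} on the right by $\bar M$ shows that $\eta u^t$ is symmetric, where $u=\bar{M\xi}$.

If $u\neq0$, then $\xi^\perp=\C u$, so $n=2$. But then $P\geq(3-\eps)^2+(1-\eps)^2\geq2>r_2$, a contradiction. Thus $M\xi=0$. The eigenvalues of $T$ are then $-\eps,\eps,\dots,\eps$, and $P=8+(n+1)(1-\eps)^2$. This forces $r=8$ and $\eps=1$.

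For $\eta,\zeta\in\xi^\perp$, equation \eqref{eq} gives $F_\eta\zeta\in\ker\bar M=\C\bar\xi$. So $F$ vanishes on $\xi^\perp$. Finally, the restriction of $M$ to $\xi^\perp$ is a symmetric unitary matrix, and by Takagi's factorization it is the identity in a suitable orthonormal basis. \qed

\section{The Optimality of the Constants}

The following construction is a form of the local description of horizontal slices by Bryant and Griffiths~\cite{BG}.

\begin{lemma}\label{real}
Let $f$ be a homogeneous cubic polynomial on $\C^n$. There is a normal horizontal slice with a point $p$, and an adapted frame at $p$, such that $F_{ijk}=\sqrt{-1}\,\pa_i\pa_j\pa_kf$ and $\sigma=0$ at $p$.
\end{lemma}

\noindent{\bf Proof:} Choose a basis $v_0,\dots,v_n,\bar{v_0},\dots,\bar{v_n}$ of $H$ in which the only nonzero pairings, up to skew symmetry, are $Q(v_0,\bar{v_0})=\sqrt{-1}$ and $Q(v_i,\bar{v_i})=-\sqrt{-1}$ for $i\geq1$. Put
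\[
\Omega(z)=v_0+\sum_iz_iv_i+\sum_i(\pa_if)\,\bar{v_i}+f\,\bar{v_0}.
\]
Euler's identity gives $Q(\Omega,\pa_j\Omega)=0$, and hence $Q(\pa_j\Omega,\pa_k\Omega)=0$. Let $F^3=\C\Omega$, let $F^2$ be spanned by $\Omega$ and the $\pa_j\Omega$, and let $F^1=(F^3)^\perp$. This filtration is horizontal. It lies in $D$ at $z=0$, and therefore for small $z$. We compute
\[
e^{-K}=1-|z|^2+\sum_i|\pa_if|^2-|f|^2,\qquad F_{ijk}=\sqrt{-1}\,\pa_i\pa_j\pa_kf .
\]
Thus $K=|z|^2+O(|z|^4)$, and $F_{ijk}$ is constant. By \eqref{cov}, $F_{ijk,l}=0$ at $z=0$. \qed

\medskip
The factor $\sqrt{-1}$ changes neither $h$ nor $A$, and we omit it. At $p$ we have $\tilde R=A$. In each example below, no monomial occurs in two different first partial derivatives of $f$, so $h$ is diagonal.

\medskip
\noindent{\bf Proof of the optimality in Theorem~\ref{main}:} We treat three cases.

\smallskip
\emph{The Ricci curvature for $n\geq30$.} Take $f=\frac12z_1(z_2^2+\dots+z_n^2)$ and $\xi=\pa/\pa z_1$. Then $h(\xi,\bar\xi)=n+1$ and $T_\xi=\operatorname{diag}(-1,1,\dots,1)$. So $A(\xi,\bar\xi,\xi,\bar\xi)=2(n+1)$ by \eqref{A2}. For $\eta=\pa/\pa z_j$ with $j\geq2$, we have $\bar{F_\xi}F_\eta=\eta\xi^*$, so $A(\xi,\bar\xi,\eta,\bar\eta)=0$ by \eqref{A1}. Hence
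\[
-\Ric(\xi,\bar\xi)=2=\frac2{n+1}h(\xi,\bar\xi).
\]

\smallskip
\emph{The Ricci curvature for $n\leq29$.} Let $r=r_n$ and $k=n-1-r$. Then $0\leq k\leq\binom r2$. Use coordinates $x,z_1,\dots,z_k,w_1,\dots,w_r$, and choose $k$ distinct monomials $m_1,\dots,m_k$ of the form $w_aw_b$ with $a<b$. For $t>0$ let
\[
f=\frac1{\sqrt3}\Big(\frac{x^3}3+\frac x2\sum_jz_j^2\Big)+t\sum_jz_jm_j+t^2\sum_aw_a^3,\qquad\xi=\sqrt3\,\frac{\pa}{\pa x}.
\]
Then $F_\xi=\operatorname{diag}(2,I_k,0_r)$ and $T_\xi=\operatorname{diag}(1,I_k,0_r)$. Hence $h(\xi,\bar\xi)=10+k=N$ and $A(\xi,\bar\xi,\xi,\bar\xi)=2N$.

Let $t\to\infty$. Note that $\bar{F_\xi}$ annihilates the Hessian of any quadratic form in $w$ alone. For $\eta=\pa/\pa z_j$, it follows from \eqref{A1} that $A(\xi,\bar\xi,\eta,\bar\eta)=O(1)$, while $h(\eta,\bar\eta)\geq t^2$. For $\eta=\pa/\pa w_a$, we get $A(\xi,\bar\xi,\eta,\bar\eta)=O(t^2)$, while $h(\eta,\bar\eta)\geq t^4$. Therefore
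\[
-\Ric(\xi,\bar\xi)=2+O(t^{-2}),
\]
and $2/N$ cannot be replaced by a larger constant.

\smallskip
\emph{The scalar curvature.} Take $f=\frac b6\sum_iz_i^3$ with $b^2=(n+3)/3$. Then $h_{i\bar j}=\frac{n+9}3\delta_{ij}$. Also $A_{i\bar ii\bar i}=2+2n^2/9$, and $A_{i\bar ij\bar j}=2$ for $i\neq j$. The scalar curvature is
\[
-\frac9{(n+9)^2}\Big(2n^2+\frac{2n^3}9\Big)=-\frac{2n^2}{n+9}.
\]
\qed

\begin{rem}
For $2\leq n\leq29$ the Ricci bound is optimal but is never attained, by Proposition~\ref{equal}.
\end{rem}

\section{The Unboundedness of the Curvature}

A projective conifold transition consists of a projective threefold $X_0$ whose only singularities are $k$ ordinary double points, a projective smoothing $X$, and a projective small resolution $Y$. We assume that $X$ and $Y$ are simply connected Calabi-Yau threefolds. Let $\delta_1,\dots,\delta_k\in H_3(X,\mathbb R)$ be the vanishing classes. They are nonzero, and they span an isotropic subspace $W$ of dimension $\mu$.

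We use the following known facts. They come from the work of Clemens~\cite{Cl}, Friedman~\cite{Fr}, Kawamata~\cite{Ka} and Tian~\cite{T2}, together with the Picard-Lefschetz formula. They are developed in \cite[\S\S1 and 3]{LLW}.

\begin{prop}\label{coni}
The Kuranishi space $\mathcal B$ of $X_0$ is smooth of dimension $n$. Let $\Omega$ be a generator of the relative dualizing sheaf, and put $\ell_a=\int_{\delta_a}\Omega$.
\begin{enumerate}
\item The periods of $\Omega$ over classes in $W^\perp$ are holomorphic on $\mathcal B$. The singular fibers lie over $\bigcup_a\{\ell_a=0\}$.
\item The periods over a basis of $W$ have independent differentials. Their common zero set is the Kuranishi space of $Y$. On it, the periods over $W^\perp$ are those of $Y$, under an isomorphism $W^\perp/W\cong H_3(Y,\mathbb R)$ that preserves intersection forms.
\item For every class $\gamma$, the function
\[
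\int_\gamma\Omega\mp\frac1{2\pi\sqrt{-1}}\sum_a(\gamma\cdot\delta_a)\,\ell_a\log\ell_a
\]
is holomorphic on $\mathcal B$. The sign depends only on conventions.
\item Let $C_a\subset Y$ be the exceptional curves. For suitable orientations, the space of linear relations among the $\delta_a$ is the orthogonal complement in $\mathbb R^k$ of the space of linear relations among the $[C_a]$.
\end{enumerate}
\end{prop}

Choose a real symplectic basis $\alpha_0,\dots,\alpha_n,\beta_0,\dots,\beta_n$ of $H_3(X,\mathbb R)$ such that $\alpha_1,\dots,\alpha_\mu$ is a basis of $W$. The pairs with index outside $\{1,\dots,\mu\}$ give a symplectic basis of $H_3(Y,\mathbb R)$, which we take to be generic. Normalize $\int_{\alpha_0}\Omega=1$. By (2) and the local Torelli theorem for $Y$, the functions $s^i=\int_{\alpha_i}\Omega$, $1\leq i\leq n$, are coordinates on $\mathcal B$. Write $s=(z,w)\in\C^\mu\times\C^{n-\mu}$, with $X_0$ at $(0,w_0)$. The $\ell_a$ are real linear forms in $z$ that span $(\C^\mu)^*$, and they satisfy the same linear relations as the $\delta_a$.

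By (3), $\int_{\beta_i}\Omega$ is a holomorphic function plus $\pm\frac1{2\pi\sqrt{-1}}\sum_a(\pa_i\ell_a)\ell_a\log\ell_a$ for $i\geq1$, and $\int_{\beta_0}\Omega$ is holomorphic. Express $Q$ in the symplectic basis. We get
\[
F_{ijk}=-Q(\pa_i\Omega,\pa_j\pa_k\Omega)=\pm\pa_j\pa_k\int_{\beta_i}\Omega,
\]
and therefore
\begin{equation}\label{exp}
F=F^0+c_1\sum_a\frac{\ell_a^{\otimes3}}{\ell_a(z)},\qquad e^{-K}=\varphi+c_2\sum_a|\ell_a(z)|^2\log|\ell_a(z)|^2 .
\end{equation}
Here $c_1\neq0$, the constant $c_2$ is real and nonzero, $F^0$ is holomorphic on $\mathcal B$, and $\varphi$ is real analytic on $\mathcal B$. On $z=0$ the function $\varphi$ is positive, and $-\log\varphi$ is a potential for the Weil-Petersson metric of $Y$.

Fix $v\in\C^\mu$ with $\ell_a(v)\neq0$ for all $a$. We follow the path $(tv,w_0)$ as $t\to0^+$, and put $L=\log(1/t)$. For $\xi,\eta\in\C^\mu$ define quadratic forms on $\C^\mu$ by
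\[
\theta_v(\xi)=\sum_a\frac{\ell_a(\xi)}{\ell_a(v)}\,\ell_a^{\otimes2},\qquad\rho_v(\xi,\eta)=\sum_a\frac{\ell_a(\xi)\ell_a(\eta)}{\ell_a(v)^2}\,\ell_a^{\otimes2}.
\]
The map $\theta_v$ is injective, because $\theta_v(\xi)(v,\bar\xi)=\sum_a|\ell_a(\xi)|^2$.

\begin{lemma}\label{lim}
There is a Hermitian inner product on $\mathrm{Sym}^2(\C^\mu)^*$ with the following property. Let $b_v(\xi,\eta)$ be the component of $\rho_v(\xi,\eta)$ orthogonal to $\theta_v(\C^\mu)$. For $\xi\in\C^\mu$, let $\xi_t$ be the tangent vector $tL\sum_i\xi^i\pa/\pa z^i$ at $(tv,w_0)$. Then, as $t\to0^+$,
\begin{align*}
h(\xi_t,\bar{\eta_t})&\to\langle\theta_v(\xi),\theta_v(\eta)\rangle,\\
L^{-2}\tilde R(\xi_t,\bar{\eta_t},\zeta_t,\bar{\upsilon_t})&\to\langle b_v(\xi,\zeta),b_v(\eta,\upsilon)\rangle .
\end{align*}
\end{lemma}

\noindent{\bf Proof:} Along the path, the last sum in \eqref{exp} is $O(t^2L)$. Its first, second and third derivatives are $O(tL)$, $O(L)$ and $O(1/t)$ respectively, and it does not depend on $w$. Hence $K_l=O(1)$, and in block form
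\[
(g_{i\bar j})=\begin{pmatrix}Lg_1+O(1)&O(1)\\O(1)&g_2+o(1)\end{pmatrix},\qquad g_1=\frac{2c_2}{\varphi(0,w_0)}\sum_a|\ell_a|^2 ,
\]
where $g_2$ is the Weil-Petersson metric of $Y$. The positivity of $g$ forces $c_2>0$, so $g_1$ and $g_2$ are both positive definite.

It follows that $g^{m\bar j}=O(1)$, and that $g^{m\bar j}=O(1/L)$ if $j$ is a $z$-index. Also $\pa_lg_{i\bar j}=O(1/t)$ if $i,j,l$ are all $z$-indices, and $\pa_lg_{i\bar j}=O(L)$ otherwise. Thus $\Gamma^m_{li}=O(1/(tL))$ always, and $\Gamma^m_{li}=O(L)$ if $i$ or $l$ is a $w$-index. The components of $F$ are $O(1/t)$, and they are $O(1)$ if some index is a $w$-index. So \eqref{cov} and \eqref{exp} give
\begin{equation}\label{dF}
F_{ijk,l}=-\frac{c_1}{t^2}\sum_a\frac{(\ell_a^{\otimes4})_{ijkl}}{\ell_a(v)^2}+O\Big(\frac1{t^2L}\Big)
\end{equation}
if all four indices are $z$-indices, and $F_{ijk,l}=O(L/t)$ otherwise.

Identify the spaces $E$ along the path with one fixed vector space by means of the frame $L^{-1/2}\pa/\pa z^i$, $\pa/\pa w^j$. In this frame $g\to g_1\oplus g_2$. So the inner products on $E$ converge. In the limit, the $zz$ block $\mathrm{Sym}^2(\C^\mu)^*$ is orthogonal to the tangent summand and to the $zw$ and $ww$ blocks. The change of frame multiplies the $zz$ components of a tensor by $1/L$. By \eqref{exp} and \eqref{dF},
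\[
\theta(\xi_t)\to c_1\theta_v(\xi),\qquad L^{-1}\big(0,(\xi_t^i\eta_t^lF_{ijk,l})\big)\to-c_1\rho_v(\xi,\eta),
\]
and both limits lie in the $zz$ block.

The vector $\theta(\pa/\pa w^j)$ also converges. Its limit has tangent component $\pa/\pa w^j$ and no $zz$ component. Since $\theta_v$ is injective, the spaces $\theta(T\mathcal M)$ converge to the orthogonal sum of $\theta_v(\C^\mu)$ and a space orthogonal to the $zz$ block. The orthogonal projections onto them converge as well. Therefore
\[
L^{-1}\sigma(\xi_t,\eta_t)\to-c_1b_v(\xi,\eta).
\]

In an adapted frame, $|\xi|^2$ and $\|F_\xi\|^2$ are at most $h(\xi,\bar\xi)$. So the formula in Proposition~\ref{curv} shows that $A$ is uniformly bounded on $h$-unit vectors. The lemma now follows from that proposition, with $|c_1|^2$ times the limiting inner product on the $zz$ block. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{unb}:} Let $\Lambda$ be the span of the $\ell_a^{\otimes2}$. By hypothesis we may assume that $\ell_1,\dots,\ell_\mu$ form a basis and that $\ell_{\mu+1}$ is proportional to none of them. Then $\ell_{\mu+1}^{\otimes2}$ has a mixed term in this basis, so $\dim\Lambda>\mu$.

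Suppose that $b_v=0$ for every $v$ outside the hyperplanes $\ell_a=0$. The derivative of $\theta_v(\xi)$ with respect to $v$ in the direction $\eta$ is $-\rho_v(\xi,\eta)$. Since the complement of the hyperplanes is connected, the $\mu$-dimensional space $\Lambda_0=\theta_v(\C^\mu)$ does not depend on $v$. Choose $\xi$ with $\ell_a(\xi)=1$, and let $v$ tend to a generic point of $\{\ell_a=0\}$. Then $\ell_a(v)\theta_v(\xi)$ tends to the sum of the $\ell_{a'}^{\otimes2}$ with $\ell_{a'}$ proportional to $\ell_a$. The forms are real, so this sum is a positive multiple of $\ell_a^{\otimes2}$. Thus $\Lambda\subset\Lambda_0$, a contradiction.

Hence $b_v\neq0$ for some $v$. As $b_v$ is symmetric, $b_v(\xi,\xi)\neq0$ for some $\xi$. By Lemma~\ref{lim}, the holomorphic sectional curvature of $\xi_t$ is at most $-cL^2$ for small $t$. The bisectional curvature is nonpositive by Proposition~\ref{curv} and \eqref{A1}. So the same bound holds for the Ricci curvature in the direction $\xi_t$, and for the scalar curvature. This proves the first part.

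For the second part, let $A_0,A_1$ be general quartics and let
\[
X_0=\{x_0A_0+x_1A_1=0\}\subset\mathbb P^4 .
\]
This quintic has $16$ nodes, at $x_0=x_1=A_0=A_1=0$. It has the well-known projective small resolution
\[
Y=\{u_0x_0+u_1x_1=u_1A_0-u_0A_1=0\}\subset\mathbb P^4\times\mathbb P^1 .
\]
The exceptional curves have the form $\{\mathrm{pt}\}\times\mathbb P^1$. By the Lefschetz theorem, they all have the same nonzero class in $Y$. By Proposition~\ref{coni}(4), $\mu=15$ and the only relation among the $\ell_a$ is $\sum_a\ell_a=0$. So the first part applies.

The sixteen forms $\ell_a^{\otimes2}$ are linearly independent. The space $\theta_v(\C^{15})$ is the hyperplane of $\Lambda$ consisting of the $\sum_ay_a\ell_a^{\otimes2}$ with $\sum_a\ell_a(v)y_a=0$. Therefore
\[
b_v(\xi,\eta)=b(\xi,\eta)\,\nu,\qquad b(\xi,\eta)=\sum_{a=1}^{16}\frac{\ell_a(\xi)\ell_a(\eta)}{\ell_a(v)},
\]
for a fixed vector $\nu\neq0$. The form $b$ is the restriction to a hyperplane of a nondegenerate symmetric form on $\C^{16}$, so its rank is at least $14$. Choose $\xi,\eta$ with $b(\xi,\xi)=b(\eta,\eta)=1$ and $b(\xi,\eta)=0$.

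Consider the real plane spanned by the real parts of $\xi_t$ and $\eta_t$. Its sectional curvature, multiplied by the squared area of these two vectors, is a fixed positive multiple of
\[
\operatorname{Re}\tilde R(\xi_t,\bar{\eta_t},\xi_t,\bar{\eta_t})-\tilde R(\xi_t,\bar{\xi_t},\eta_t,\bar{\eta_t}).
\]
By Lemma~\ref{lim}, this expression equals $(|\nu|^2+o(1))L^2$, and the area tends to a positive limit. So these sectional curvatures tend to $+\infty$. Those of the complex lines $\C\xi_t$ tend to $-\infty$. \qed

\end{document}
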